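\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Leq}{\preccurlyeq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\Hi}{\mathsf{Hi}}
\newcommand{\Ca}{\mathsf{Ca}}
\newcommand{\Go}{\mathsf{Go}}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\Quad}{\mathcal{Q}}
\newcommand{\el}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Inv}{\mathrm{Inv}}

\title{Order extensions and intervals of Fuss-Catalan cliff lattices}
\author{Claude}
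\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Combe and Giraudo proved that the avalanche, canyon, and hill posets of an increasing range
map form a chain of order extensions. We find the exact set of range maps for which this
holds, and we classify all the nested families that can take the place of the canyons. Those
defined by increasing injections extend one another exactly according to the weak order on
multiset permutations. In the $m$-Fuss-Catalan case, they include a chain of $m+1$ lattices
going from the hill lattice, through the canyon lattice, to the dual $m$-Tamari lattice. We
determine the asymptotic number of intervals of each lattice of this chain. The growth rates
form a geometric progression, the polynomial exponents are explicit, and the generating
series is D-finite only at the two ends.
\end{abstract}

\section*{Introduction}
The Stanley lattice is an order extension of the Tamari lattice. The gap between the two
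orders is known precisely, since in both of them the intervals, that is, the pairs $u \leq
v$, are counted by product formulas~\cite{Cha06,BB09}. Combe and Giraudo~\cite{CG20,CG22}
generalized the first of these facts. To a map $\delta : \N \setminus \{0\} \to \N$ they
attach three posets of words, called avalanches, canyons, and hills. Their theorem
\cite[Theorem 2.3.5 and Proposition 1.2.4]{CG20} provides, when $\delta$ is increasing,
order-preserving bijections
\begin{equation} \label{equ:chain}
    \Av_\delta(n) \longrightarrow \Ca_\delta(n) \longrightarrow \Hi_\delta(n).
\end{equation}
For the map $\mm : i \mapsto m(i-1)$, these sets are counted by the Fuss-Catalan numbers.
For $m = 1$, the last two posets are the Tamari and Stanley lattices.

The closest later results concern the alt $\nu$-Tamari lattices of
Chenevi\`ere~\cite{Che22} and of Ceballos and Chenevi\`ere~\cite{CC23}. These lattices
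depend on an increment vector and interpolate between the $\nu$-Tamari and $\nu$-Dyck
lattices, comparable vectors giving comparable orders. La~\cite{La26} has proposed a further
generalization by local modifications of a distributive lattice; we have not determined its
overlap with the families below. In the Fuss-Catalan case, intervals have been counted at
the two extremes: by Bousquet-M\'elou, Fusy, and Pr\'eville-Ratelle~\cite{BFP11} for the
$m$-Tamari lattices of~\cite{BPR12}, and by a formula of Proctor (see
\cite[Exercise~7.101]{Sta99}) for the hills. To our knowledge, not even the growth rate was
known for $\Ca_\mm$ with $m \geq 2$.

We strengthen~\eqref{equ:chain} in two ways. The first is structural. We characterize the
maps $\delta$ for which~\eqref{equ:chain} holds. We then classify the families which are
nested, closed by prefix, and have the avalanches as elevation image, three properties shared
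by $\Ca_\mm$ and $\Hi_\mm$. We call their elements \emph{gorges}. These families are indexed
by sequences of injections, and each of them can replace the canyons in~\eqref{equ:chain}.
When the injections are increasing, the families are indexed by multiset permutations, and
order extension through elevation maps is exactly the reverse weak order. For $\delta = \mm$
and $n \geq 2$, this gives $(m(n-1))!/m!^{\,n-1}$ distinct lattice orders, including the
$(m+1)^{n-2}$ dual alt $\nu$-Tamari lattices. Among them is a chain
\begin{equation} \label{equ:long_chain}
    \Av_\mm(n) \to \Ca^{(m)}_\mm(n) \to \dots \to \Ca^{(1)}_\mm(n) = \Ca_\mm(n)
    \to \Ca^{(0)}_\mm(n) = \Hi_\mm(n),
\end{equation}
where $\Ca^{(d)}_\mm(n)$ corresponds to the constant increment $d$.

The second, which is our main result, measures every step of~\eqref{equ:long_chain}. Set
\begin{equation} \label{equ:constants}
    \mu_m := \frac{(m+1)^{2m+2}}{m^{2m}},
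    \qquad
    q_m := \frac{(m+1)^{2m+2}}{m^m (m+2)^{m+2}}.
\end{equation}
For all $0 \leq d < m$, the number of intervals of $\Ca^{(d)}_\mm(n)$ is asymptotic to a
positive constant times $(\mu_m q_m^d)^n \, n^{-1-\pi/\theta}$, where $\theta \in (0, \pi)$
is given by
\begin{equation} \label{equ:theta}
    \cot \theta = \left(2 \left(\frac{m+1}{m+2}\right)^{d+1} - 1\right)
    \sqrt{\frac{(m+2)(m+d+2)}{m(m-d)}}.
\end{equation}
The constant is not made explicit. The exponent is irrational whenever $0 < d < m$, so that
the numbers of intervals then satisfy no linear recurrence with polynomial coefficients. In
particular, the known product formulas have no analogue for $\Ca_\mm$, $m \geq 2$. The case
$m = 2$ reads as follows, the third row being new.
\begin{center} \small
\begin{tabular}{|c|l|c|c|c|} \hline
    \textbf{Poset} & \textbf{Intervals, $n \in [4]$} & \textbf{Growth rate}
        & \textbf{Exponent} & \textbf{D-finite} \\ \hline \hline
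    $\Av_{\mathbf 2}$ & $1, 6, 53, 554$ & $16$ & $-3/2$ & Yes \\ \hline
    Dual $2$-Tamari & $1, 6, 58, 703$ & $3^{18}/2^{24}$ & $-5/2$ & Yes \\ \hline
    $\Ca_{\mathbf 2}$ & $1, 6, 62, 844$ & $3^{12}/2^{14}$
        & $-1 - \pi/\arccos\sqrt{5/37}$ & No \\ \hline
    $\Hi_{\mathbf 2}$ & $1, 6, 66, 1001$ & $3^{6}/2^{4}$ & $-5$ & Yes \\ \hline
\end{tabular}
\end{center}

Section~\ref{sec:gorges} defines gorges and contains the exact range of~\eqref{equ:chain}
and the classification. Section~\ref{sec:extensions} compares the gorge lattices with each
other. Section~\ref{sec:intervals} counts intervals by means of walks in a quadrant.

\paragraph{General notations and conventions.}
We write $[i, j]$ for the set of integers between $i$ and $j$, which is empty if $j < i$,
and $[i]$ for $[1, i]$. A word $u$ has letters $u_i$, size $|u|$, and weight $\omega(u) :=
\sum_i u_i$. The empty word is $\epsilon$, and $\Leq$ is the componentwise order on words of
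the same size. For a set $\Fam$ of words, $\Fam(n)$ is the poset of its words of size $n$,
and a letter $a$ \emph{can follow} $u$ if $ua \in \Fam$.

\section{Gorge posets and general properties} \label{sec:gorges}

\subsection{Cliffs and elevation maps}
We recall the definitions of~\cite{CG20}. Let $\delta : \N \setminus \{0\} \to \N$ be a map,
called a \emph{range map}. The set $\Cl_\delta$ of \emph{$\delta$-cliffs} consists of the
words $u$ with $u_i \in [0, \delta(i)]$ for all $i$. Such a word is an \emph{avalanche} if
$u_1 + \dots + u_i \leq \delta(i)$ for all $i$, a \emph{hill} if it is weakly increasing,
and a \emph{canyon} if $u_{i-j} \leq u_i - j$ whenever $1 \leq j \leq \min(u_i, i-1)$. The
corresponding sets are $\Av_\delta$, $\Hi_\delta$, and $\Ca_\delta$.

Let $\Fam \subseteq \Cl_\delta$ be closed by prefix. Its \emph{elevation map} is defined by
\begin{equation}
    \el_\Fam(u)_i := \# \{a < u_i : u_1 \dots u_{i-1} a \in \Fam\}.
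\end{equation}
We write $\el$ when $\Fam$ is clear. This map is injective and commutes with taking
prefixes. The set $\el(\Fam)$ is the \emph{elevation image} of $\Fam$. For any $\delta$, the
elevation image of $\Hi_\delta$ is $\Av_\delta$, and $\el_{\Hi_\delta}^{-1}$ sends an
avalanche to the word of its partial sums.

The set $\Fam$ is \emph{nested} if the following holds for all $n \geq 1$, where $M$ is the
greatest last letter of a word of $\Fam(n)$: for every $a \in [0, M]$, the word $0^{n-1} a$
is in $\Fam$, and $\{u M : ua \in \Fam(n)\}$ is a subset and an interval of $\Fam(n)$.

\subsection{Shifts and gorges}
A \emph{shift} is a sequence $\sigma = (\sigma_i)_{i \geq 1}$ of injections $\N \to \N$. For
$j \leq i$, let $\sigma_{j,i} := \sigma_{i-1} \circ \dots \circ \sigma_j$, which is the
identity if $j = i$. For a word $u$ of size $n \geq 1$, let
\begin{equation}
    K(u) := \bigcup_{j \in [n]} \sigma_{j,n}([0, u_j - 1]),
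    \qquad
    D(u) := \sigma_n(K(u)),
\end{equation}
and let $K(\epsilon)$ and $D(\epsilon)$ be empty. A $\delta$-cliff $u$ is a
\emph{$\sigma$-gorge} if $u_i \notin D(u_1 \dots u_{i-1})$ for all $i$. The set $\Go_\sigma$
of these words is closed by prefix.

Hills are the gorges of the shift $\sigma_i(a) = a$, and canyons are those of the shift
$\sigma_i(a) = a + 1$. For instance, the $\mathbf 2$-canyon $020$ has $K(020) = \{1, 2\}$
and $D(020) = \{2, 3\}$, so the letters that can follow it are $0$, $1$, $4$, $5$, and $6$.

The sets $K(u)$ and $D(u)$ grow with $u$, and $K(ua) = D(u) \cup [0, a-1]$. By induction,
every gorge $u$ satisfies
\begin{equation} \label{equ:cardinal}
    \# K(u) = \# D(u) = \omega(\el(u)).
\end{equation}

\begin{Proposition} \label{prop:sandwich}
    Let $\delta$ be a range map, $\sigma$ a shift, and $n \geq 0$. Assume that
    $\sigma_{j,i}(a) \leq \delta(i)$ for all $j < i \leq n$ and $a < \delta(j)$. Then
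    $\el(\Go_\sigma(n)) = \Av_\delta(n)$, and the bijections
    \begin{equation}
        \el^{-1} : \Av_\delta(n) \to \Go_\sigma(n),
        \qquad
        \el_{\Hi_\delta}^{-1} \circ \el : \Go_\sigma(n) \to \Hi_\delta(n)
    \end{equation}
    are order-preserving.
\end{Proposition}
\begin{proof}
    Let $u$ be a gorge of size $i - 1 < n$. By hypothesis $D(u) \subseteq [0, \delta(i)]$,
    so exactly $\delta(i) + 1 - \omega(\el(u))$ letters can follow $u$. This is also the
    number of letters that can follow an avalanche of the same size and of weight
    $\omega(\el(u))$. The first claim follows by induction.

    By~\eqref{equ:cardinal}, the $i$-th letter of $\el_{\Hi_\delta}^{-1}(\el(u))$ is $\#
    K(u_1 \dots u_i)$, which grows with $u$. For $\el^{-1}$, we are in the situation of
    \cite[Proposition 1.2.4]{CG20}. If $\el(ua) \Leq \el(vb)$, then $u \Leq v$ by induction.
    Every letter that can follow $v$ can then follow $u$. Hence the $r$-th smallest letter
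    that can follow $u$ is at most the $r$-th smallest one that can follow $v$, and $a \leq
    b$.
\end{proof}

\begin{Theorem} \label{thm:range}
    For any range map $\delta$ and any $n \geq 0$, the following are equivalent:
    \begin{enumerate}
        \item[(i)] the elevation maps induce order-preserving bijections~\eqref{equ:chain};
        \item[(ii)] $\# \Ca_\delta(n) = \# \Hi_\delta(n)$;
        \item[(iii)] $\delta(i) \geq \delta(j) + i - j - 1$ for all $j < i \leq n$ such that
        $\delta(j) \geq 1$.
    \end{enumerate}
\end{Theorem}
\begin{proof}
    Condition (iii) is the hypothesis of Proposition~\ref{prop:sandwich} for the shift $a
    \mapsto a + 1$. It thus implies (i), which implies (ii).

    For any $\delta$, at least $\delta(i) + 1 - \omega(\el(u))$ letters can follow a canyon
    $u$ of size $i - 1$. Hence $\Av_\delta(n) \subseteq \el(\Ca_\delta(n))$. Assume that
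    (iii) fails for $j < i$. The letter $0$ can follow any canyon, so $u := 0^{j-1} \,
    \delta(j) \, 0^{i-j-1}$ is a canyon, and $D(u) \not\subseteq [0, \delta(i)]$. Therefore
    more than $\delta(i) + 1 - \omega(\el(u))$ letters can follow $u$. If $a$ is the
    greatest of them, then $\omega(\el(ua)) > \delta(i)$. Thus $\el(u a 0^{n-i})$ is not an
    avalanche, and $\# \Ca_\delta(n) > \# \Av_\delta(n) = \# \Hi_\delta(n)$.
\end{proof}

\subsection{Classification of nested families}
From now on $\delta$ is weakly increasing. For the two ends of~\eqref{equ:chain} this is no
restriction, since they are unchanged when each $\delta(i)$, $i \leq n$, is replaced by
$\min_{i \leq j \leq n} \delta(j)$. A \emph{$\delta$-shift} is a sequence of injections
$\sigma_i : [0, \delta(i) - 1] \to [0, \delta(i+1) - 1]$. We extend them to $\N$ in any way,
since $\Go_\sigma$ does not depend on the extension.

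\begin{Theorem} \label{thm:classification}
    For any weakly increasing range map $\delta$, the map $\sigma \mapsto \Go_\sigma$ is a
    bijection between the $\delta$-shifts and the subsets of $\Cl_\delta$ that are nested,
    closed by prefix, and have elevation image $\Av_\delta$. For any such subset $\Fam$ and
    any $n \geq 0$, the poset $\Fam(n)$ is a lattice, and the elevation maps induce
    order-preserving bijections $\Av_\delta(n) \to \Fam(n) \to \Hi_\delta(n)$.
\end{Theorem}
\begin{proof}
    Let $\sigma$ be a $\delta$-shift. Proposition~\ref{prop:sandwich} applies for all $n$.
    Since $D$ is monotone, $\Go_\sigma(n)$ is closed under componentwise minimum. The letter
    $\delta(i)$ can follow any gorge of size $i - 1$, so $\Go_\sigma(n)$ has a greatest
    element and is a lattice. The sets $D(0^{n-1} a) = \sigma_n([0, a-1])$ can be read from
    $\Go_\sigma$, which therefore determines $\sigma$.

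    To see that $\Go_\sigma$ is nested, we must show that for $a \in [0, \delta(n+1)]$, the
    set $\{u \in \Go_\sigma(n) : a \notin D(u)\}$ is a principal order ideal. This is clear
    for $a = \delta(n+1)$. Otherwise, let $j \leq n + 1$ be minimal such that $a =
    \sigma_{j,n+1}(a_j)$ for some $a_j < \delta(j)$, and let $a_i := \sigma_{j,i}(a_j)$ for
    $i \geq j$. A $\delta$-cliff $u$ of size $n$ satisfies $a \notin D(u)$ if and only if
    \begin{equation}
        u \Leq g := \delta(1) \dots \delta(j-1) \, a_j \dots a_n.
    \end{equation}
    The word $g$ is a gorge, since $a_i \in D(g_1 \dots g_{i-1})$ would imply $a \in D(g)$.

    Conversely, let $\Fam$ be nested, closed by prefix, and with elevation image
    $\Av_\delta$. Then $\Fam(1) = \Cl_\delta(1)$. Let $n \geq 1$ and assume that $\sigma_1,
    \dots, \sigma_{n-1}$ have been found such that $\Fam$ and $\Go_\sigma$ agree up to size
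    $n$. For $u \in \Fam(n)$, let $D'(u)$ be the set of the letters of $[0, \delta(n+1)]$
    that cannot follow $u$ in $\Fam$. The hypothesis on the elevation image gives
    \begin{equation} \label{equ:cardinal_prime}
        \# D'(u) = \omega(\el(u)) = \# K(u) \leq \delta(n).
    \end{equation}
    So every letter of $[0, \delta(n+1)]$ can follow $0^n$, and some letter can follow each
    $u$. Since $\Fam$ is nested, $\delta(n+1)$ can follow each $u$, and each set $\{u : a
    \notin D'(u)\}$ is a principal order ideal of the lattice $\Fam(n)$. Hence $D'(u \vee v)
    = D'(u) \cup D'(v)$, and in particular $D'$ is monotone. By~\eqref{equ:cardinal_prime},
    there is a unique injection $\sigma_n : [0, \delta(n) - 1] \to [0, \delta(n+1) - 1]$
    such that $D'(0^{n-1} a) = \sigma_n([0, a-1])$ for all $a \leq \delta(n)$.

    It remains to prove that $D'(ua) = \sigma_n(K(ua))$ for all $ua \in \Fam(n)$. We fix $u$
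    and use descending induction on $a$. For $a = \delta(n)$, this follows from $D'(ua)
    \supseteq D'(0^{n-1} a)$ and~\eqref{equ:cardinal_prime}. Let $a < a'$ be consecutive
    among the letters that can follow $u$. Then $K(ua') = K(ua) \sqcup \{a\}$. Moreover,
    $ua'$ is the join of $ua$ and $0^{n-1}(a+1)$, because the last letter of any upper bound
    exceeds $a$ and can follow $u$. Since $D'(ua)$ contains $\sigma_n([0, a-1])$, we get
    \begin{equation}
        D'(ua') = D'(ua) \cup \sigma_n([0, a]) = D'(ua) \cup \{\sigma_n(a)\}.
    \end{equation}
    The last union is disjoint by~\eqref{equ:cardinal_prime}, so the claim for $a'$ implies
    the claim for $a$.
\end{proof}

\section{Order extensions between gorge lattices} \label{sec:extensions}

\subsection{Increasing shifts and the weak order}
We now compare the lattices whose injections $\sigma_i$ are increasing. We do not
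characterize order extension between arbitrary $\delta$-shifts.

Fix $n \geq 1$ and let $\nu_i := \delta(i) - \delta(i-1)$, with $\delta(0) := 0$. Let
$W_\delta(n)$ be the set of the words on $[n]$ with $\nu_i$ occurrences of each letter $i$.
For $\beta \in W_\delta(n)$ and $i \in [n]$, let
\begin{equation}
    H_i := \{x \in [\delta(n)] : \beta_x \leq i\} \cup \{\infty\},
\end{equation}
and identify $[0, \delta(i)]$ with $H_i$ by the increasing bijection. The inclusions $H_i
\subseteq H_{i+1}$ become increasing injections $\sigma_i : [0, \delta(i) - 1] \to [0,
\delta(i+1) - 1]$ for $i < n$, and each such sequence comes from a unique $\beta$. Under this
identification, the gorges of size $n$ are the words $c$ such that $c_i \in A_i(c)$ for all
$i$, where
\begin{equation} \label{equ:available}
    A_1(c) := H_1,
    \qquad
    A_{i+1}(c) := \{x \in A_i(c) : x \geq c_i\} \cup (H_{i+1} \setminus H_i).
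\end{equation}
We call them \emph{$\beta$-gorges}. The letter $\el(c)_i$ is the number of elements of
$A_i(c)$ smaller than $c_i$. Let $\Leq_\beta$ be the lattice order on $\Av_\delta(n)$
obtained by transporting the order of $\beta$-gorges through $\el$.

Number the occurrences of each letter from left to right. An \emph{inversion} of $\beta$ is
a pair formed by the $r$-th occurrence of $j$ and the $s$-th occurrence of $i$, where $j < i$
and the latter is to the left of the former. The \emph{weak order} on $W_\delta(n)$ is the
inclusion of the sets $\Inv(\beta)$ of inversions. By standardization and
\cite[Section 3.1]{BB05}, $\Inv(\gamma) \subseteq \Inv(\beta)$ if and only if $\gamma$ is
obtained from $\beta$ by successively replacing factors $ts$, $t > s$, by $st$.

\begin{Theorem} \label{thm:weak_order}
    For any weakly increasing range map $\delta$ and any $\beta, \gamma \in W_\delta(n)$,
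    the order $\Leq_\gamma$ extends $\Leq_\beta$ if and only if $\Inv(\gamma) \subseteq
    \Inv(\beta)$.
\end{Theorem}
\begin{proof}
    \emph{Sufficiency.} We can assume that $\gamma$ is obtained from $\beta$ by the
    transposition $\rho$ of two positions $p$ and $p + 1$, where $t := \beta_p >
    \beta_{p+1}$. For a $\beta$-gorge $c$, let $c'$ be the $\gamma$-gorge with the same
    elevation. For $i < t$ we have $p \notin H_i$, so $\rho$ is increasing on $H_i$.
    By~\eqref{equ:available} and induction, $c'_i = \rho(c_i)$ for $i < t$, and $A_t(c') =
    \rho(A_t(c))$. Note that $p \in A_t(c)$. There are two cases.
    \begin{enumerate}
        \item[(a)] If $p + 1 \in A_t(c)$, then $A_t(c') = A_t(c)$, and $c'_i = c_i$ for all
        $i \geq t$.
        \item[(b)] Otherwise, no set $A_i(c)$ with $i \geq t$ contains $p + 1$. Then $\rho$
        is increasing on these sets, and $c'_i = \rho(c_i) \geq c_i$ for all $i \geq t$.
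    \end{enumerate}
    Let $c \Leq g$ be $\beta$-gorges, so that $A_t(g) \subseteq A_t(c)$. Clearly $c'_i \leq
    g'_i$ for $i < t$. Let $i \geq t$. If $c$ is in case (a), then $c'_i = c_i \leq g_i \leq
    g'_i$. If $c$ is in case (b), so is $g$, and $c'_i = \rho(c_i) \leq \rho(g_i) = g'_i$.
    Hence $c' \Leq g'$.

    \emph{Necessity.} For $j < i \leq n$ and $r \in [\nu_j]$, let $M_\beta(j, r, i)$ be the
    number of letters of $\beta$ that belong to $[j+1, i]$ and lie to the left of the $r$-th
    occurrence of $j$. With $M := M_\beta(j, r, i)$, let
    \begin{equation}
    \begin{split}
        u & := \nu_1 \dots \nu_{j-1} \; (r-1) \; 0^{i-j-1} \; (M+1) \; 0^{n-i}, \\
        v & := \nu_1 \dots \nu_{j-1} \; r \; 0^{i-j-1} \; M \; 0^{n-i}.
    \end{split}
    \end{equation}
    We build the $\beta$-gorges $c$ and $g$ having these elevations. Their first $j - 1$
    letters are $\infty$. Then $c_j$ is the position $x$ of the $r$-th occurrence of $j$,
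    and $g_j$ is the next element of $A_j(c)$. For $j < \ell \leq i$ we have $A_\ell(c) =
    A_\ell(g) \sqcup \{x\}$, so $c_\ell \leq g_\ell$ for $\ell < i$. Exactly $M$ elements of
    $A_i(c)$ are smaller than $x$. Hence $c_i$ and $g_i$ both equal the element of $A_i(c)$
    following $x$, and the remaining letters of $c$ and $g$ agree. Thus $u$ and $v$ are
    avalanches and $u \Leq_\beta v$.

    Now build the $\gamma$-gorges having the same elevations. The same description holds up
    to position $i - 1$, and $M_\gamma(j, r, i)$ elements of $A_i(c)$ are smaller than $x$.
    If $M_\gamma(j, r, i) > M$, then $c_i$ and $g_i$ are respectively the $(M+2)$-nd and
    $(M+1)$-st smallest elements of $A_i(c)$, so $c_i > g_i$. Therefore, if $\Leq_\gamma$
    extends $\Leq_\beta$, then
    \begin{equation} \label{equ:necessary}
        M_\gamma(j, r, i) \leq M_\beta(j, r, i) \qquad \text{for all } j, r, i.
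    \end{equation}
    Suppose that the $r$-th occurrence $X$ of $j$ and an occurrence $Y$ of $i > j$ form an
    inversion of $\gamma$ but not of $\beta$, with $i - j$ minimal. Let $Z$ be an occurrence
    of a letter of $[j+1, i-1]$ lying to the left of $X$ in $\beta$. Then $Z$ is to the left
    of $Y$ in $\beta$, and by minimality also in $\gamma$. So $Z$ is to the left of $X$ in
    $\gamma$. Moreover, strictly more letters $i$ lie to the left of $X$ in $\gamma$ than in
    $\beta$. This contradicts~\eqref{equ:necessary}.
\end{proof}

The orders $\Leq_\beta$ are therefore pairwise distinct, and their numbers of intervals
decrease strictly along the weak order. For instance, $W_{\mathbf 2}(3)$ consists of $2233$,
$2323$, $2332$, $3223$, $3232$, and $3322$, whose lattices have respectively $66$, $64$,
$62$, $62$, $60$, and $58$ intervals. The first word gives the hills and the fourth one the
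canyons.

\subsection{Translations and alt Tamari lattices}
Let $d_i \in [0, \nu_i]$ for $i \in [2, n]$, and $d_{n+1} := 0$. The translations
$\sigma_{i-1}(a) = a + d_i$ correspond to the word
\begin{equation} \label{equ:valley_word}
    \beta = n^{d_n} \dots 2^{d_2} \; 1^{\nu_1} \; 2^{\nu_2 - d_2} \dots n^{\nu_n - d_n}.
\end{equation}
Encode an avalanche $e$ by the path $E^{e_1} N \dots E^{e_n} N E^{\delta(n) - \omega(e)}$.
This gives all the paths weakly above $\nu := E^{\nu_1} N \dots E^{\nu_n} N$. Give the value
$-1$ to each step $E$ and the value $d_{i+1}$ to the $i$-th step $N$. A \emph{rotation}
exchanges the step $E$ of a factor $EN$ with the shortest nonempty factor of total value $0$
that follows it. The order generated by rotations is the \emph{alt $\nu$-Tamari lattice} with
increment vector $(d_2, \dots, d_{n+1})$~\cite{CC23}.

\begin{Proposition} \label{prop:alt}
    For the word~\eqref{equ:valley_word}, the order $\Leq_\beta$ is dual to this alt
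    $\nu$-Tamari lattice.
\end{Proposition}
\begin{proof}
    Let $c$ be a $\beta$-gorge, $e := \el(c)$, and $i$ be such that $e_i \geq 1$. Replacing
    $c_i$ by the preceding element $x$ of $A_i(c)$ gives a smaller gorge. These moves
    generate the order: if $g \prec c$, the move at the first position where $g$ and $c$
    differ gives a gorge that is still above $g$.

    Let $k$ be the least index $\ell > i$ such that $c_\ell > x$, or $n + 1$ if there is
    none. The move adds $x$ to the sets $A_\ell(c)$ with $i < \ell \leq k$, and changes no
    other set. It thus decrements $e_i$ and, if $k \leq n$, increments $e_k$. For $i < \ell
    \leq \min(k, n)$, the number of elements of $A_\ell(c)$ smaller than $x$ is $(d_{i+1} +
    \dots + d_\ell) - (e_{i+1} + \dots + e_{\ell-1})$. So $k$ is the least index $\ell > i$
    such that $e_{i+1} + \dots + e_\ell \geq d_{i+1} + \dots + d_\ell$, or $n + 1$ if there
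    is none. The move is therefore the rotation at the $i$-th step $N$.
\end{proof}

For $0 \leq d \leq m$, let $\Ca^{(d)}_\mm$ be the set of the $\mm$-cliffs that are gorges for
the shift $a \mapsto a + d$. Thus $\Ca^{(0)}_\mm = \Hi_\mm$ and $\Ca^{(1)}_\mm = \Ca_\mm$.
By Proposition~\ref{prop:alt}, $\Ca^{(m)}_\mm(n)$ is dual to the $m$-Tamari lattice of size
$n$. The set of inversions of~\eqref{equ:valley_word} grows with the $d_i$, so
Theorems~\ref{thm:classification} and~\ref{thm:weak_order} give the
chain~\eqref{equ:long_chain}.

\section{Intervals of the Fuss-Catalan lattices} \label{sec:intervals}

\subsection{Asymptotic numbers of intervals}
Let $I_{m,d}(n)$ be the number of pairs $u \Leq v$ in $\Ca^{(d)}_\mm(n)$. The constants
$\mu_m$, $q_m$, and $\theta$ are those of~\eqref{equ:constants} and~\eqref{equ:theta}.

\begin{Theorem} \label{thm:intervals}
    For any $m \geq 1$ and $d \in [0, m]$, there is a constant $\kappa_{m,d} > 0$ such that,
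    as $n \to \infty$,
    \begin{equation}
        I_{m,d}(n) \sim \kappa_{m,d} \left(\mu_m q_m^d\right)^n n^{-\alpha},
        \qquad
        \alpha :=
        \begin{cases}
            1 + \pi/\theta & \text{if } d < m, \\
            5/2 & \text{if } d = m.
        \end{cases}
    \end{equation}
    Moreover, the series $\sum_n I_{m,d}(n) \, t^n$ is D-finite if and only if $d \in \{0,
    m\}$.
\end{Theorem}

The cases $d = 0$ and $d = m$ are known. They follow from Proctor's formula
\cite[Exercise~7.101]{Sta99} and from~\cite{BFP11}, which give
\begin{equation} \label{equ:known}
\begin{split}
    I_{m,0}(n) & = \frac{2 (m+2) \, ((m+1)n)! \, ((m+1)(n+1))!}
        {n! \, (n+1)! \, (mn+2)! \, (mn+m+2)!}, \\
    I_{m,m}(n) & = \frac{m+1}{n(mn+1)} \binom{(m+1)^2 n + m}{n-1}.
\end{split}
\end{equation}
The theorem is proved in Section~\ref{subsec:proof}. For the canyons, it gives the growth
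rate
\begin{equation}
    \mu_m q_m = \frac{(m+1)^{4m+4}}{m^{3m} (m+2)^{m+2}}.
\end{equation}
The remaining poset of~\eqref{equ:long_chain} leads to a classical count, that of the tennis
ball problem, whose generating series is algebraic~\cite{MN05}.

\begin{Proposition} \label{prop:avalanches}
    For any $m \geq 1$, the number of intervals of $\Av_\mm(n)$ is asymptotic to a positive
    constant times $(\mu_m / (4 q_m))^n \, n^{-3/2}$.
\end{Proposition}
\begin{proof}
    An interval $u \Leq v$ of $\Av_\mm(n+1)$ is a sequence of $n$ pairs $(u_i, v_i - u_i)
    \in \N^2$, $i \in [2, n+1]$, such that all the partial sums of the $m - v_i$ are
    nonnegative. There are $b_n := \binom{(m+2)n}{2n}$ sequences of $n$ pairs whose total sum
    is nonnegative. By Sparre Andersen's identity \cite[Section XII.7]{Fel71}, the
    generating series of these intervals is $\exp(\sum_{n \geq 1} b_n t^n / n)$. By
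    Stirling's formula, $b_n / n$ has asymptotics of the stated form. For coefficients of
    this form, taking the exponential changes only the constant factor~\cite{CNW73}.
\end{proof}

Expanding the logarithms in~\eqref{equ:constants} gives
\begin{equation}
    -(m+1) \log q_m = \sum_{k \geq 1} \frac{(m+1)^{2-2k}}{k(2k-1)} \in (0, \log 4).
\end{equation}
Hence $1/(4 q_m) < q_m^m$ and $q_m < 1$, so every arrow of~\eqref{equ:long_chain} multiplies
the number of comparable pairs by an exponentially large factor.

\subsection{An auxiliary generating series}
In the rest of the paper the shift is $a \mapsto a + d$, with $0 \leq d < m$. For any words
$u$ and $v$, we then have
\begin{equation} \label{equ:concatenation}
    D(uv) = D(v) \cup \bigl(K(u) + d(|v| + 1)\bigr).
\end{equation}
For $k \geq 1$, a \emph{$k$-pair} is a pair $u \Leq v$ of gorges for the range map $i \mapsto
k - 1 + d(i-1)$. The only $0$-pair is $(\epsilon, \epsilon)$. For a $k$-pair of size $n$, the
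sets $D(u)$ and $D(v)$ are contained in $[0, k - 2 + dn]$, and the number of letters that
can follow $u$ is
\begin{equation}
    f_k(u) := k + dn - \# D(u).
\end{equation}
Let $G_k(\tau, y)$ be the sum of the monomials $\tau^{|u|} y^{f_k(u)}$ over all $k$-pairs
$(u, v)$, and let $T := \tau G_d$.

\begin{Lemma} \label{lem:system}
    We have $G_0 = 1$ and, for any $k \geq 0$,
    \begin{equation} \label{equ:system}
        G_{k+1} = y \, G_k + T \, y \, \frac{G_{k+1} - G_{k+1}(\tau, 1)}{y - 1}.
    \end{equation}
\end{Lemma}
\begin{proof}
    In a $(k+1)$-pair $(u, v)$, call a position $i$ \emph{full} if $v_i = k + d(i-1)$. The
    pairs without full position are the $k$-pairs, and they contribute $y G_k$.

    Otherwise, let $i$ be the last full position, and write $u = u' u_i u''$ and $v = v' v_i
    v''$. We have $K(v' v_i) = [0, v_i - 1]$. By~\eqref{equ:concatenation}, the $\ell$-th
    letter of $v''$ avoids $[d\ell, k + d(i + \ell - 1) - 1]$. Its position is not full, so
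    this letter is smaller than $d\ell$. Hence $(u'', v'')$ is a $d$-pair. Conversely, again
    by~\eqref{equ:concatenation}, any $(k+1)$-pair $(u', v')$, any letter $u_i$ that can
    follow $u'$, and any $d$-pair $(u'', v'')$ arise in this way.

    If $u_i$ is the $r$-th greatest letter that can follow $u'$, where $r \in
    [f_{k+1}(u')]$, then $\# K(u' u_i) = k + 1 + d(i-1) - r$. The union
    in~\eqref{equ:concatenation} is here disjoint, so $f_{k+1}(u) = r + f_d(u'')$. Summing
    over $r$ gives the second term of~\eqref{equ:system}.
\end{proof}

The series $G_1$ counts intervals of $d$-Tamari lattices, and $f_1$ is essentially the final
descent used by Bousquet-M\'elou and Chapoton~\cite{BC23}. The change of variables $\tau
\leftrightarrow z$ below is the one of~\cite{BFP11}. We need the series $T$, which we compute
directly. Let $a$ and $z$ be indeterminates, let $b := z/a$, and set
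\begin{equation} \label{equ:parametrization}
\begin{aligned}
    \tau & := z (1-z)^{d(d+2)}, & \qquad
    x & := \frac{1}{(1-a)(1-b)(1-z)^d}, \\
    U & := b \left(\frac{1-z}{1-a}\right)^d, &
    y & := x (1 - U).
\end{aligned}
\end{equation}
With $R := (1-a)^{-1} (1-z)^{-d}$, carrying out the division by $a - z$ gives
\begin{equation} \label{equ:y_R}
    y = \frac{a (1-a)^d - z (1-z)^d}{(a-z)(1-a)^{d+1}(1-z)^d}
    = R - \tau \sum_{i=2}^{d+1} (1-z)^{-(d+1)(d+2-i)} R^i.
\end{equation}
Thus $y$ belongs to the ring $\mathcal{O}$ of the rational functions of $(a, z)$ that are
regular at $(0, 0)$. It equals $1$ at $a = 0$ and $1/(1-a)$ at $z = 0$, so $(y-1)/a$ is a
unit of $\mathcal{O}$. Therefore $\Q[[\tau, y-1]] = \Q[[a, z]]$, and setting $y = 1$ amounts
to setting $a = 0$.

\begin{Proposition} \label{prop:T}
    Under~\eqref{equ:parametrization}, we have $T(\tau, y) = (1 - 1/y) \, U = (1 - 1/y)(1 -
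    y/x)$.
\end{Proposition}
\begin{proof}
    Let $\widetilde{T} := (1 - 1/y) \, U$, which is in $\mathcal{O}$. Define $F_0 := 1$ and
    \begin{equation} \label{equ:F}
        g_{k+1} := (y F_k)|_{a = z},
        \qquad
        F_{k+1} := g_{k+1} + x \left(F_k - g_{k+1}/y\right).
    \end{equation}
    The function $x$ is $a/(a-z)$ times a unit of $\mathcal{O}$, and $F_k - g_{k+1}/y$
    vanishes at $a = z$. By induction, $F_{k+1}$ is in $\mathcal{O}$ and equals $g_{k+1}$ at
    $a = 0$. Multiplying~\eqref{equ:F} by $y/x = 1 - U$ gives
    \begin{equation}
        F_{k+1} = y F_k + U \, (F_{k+1} - g_{k+1}).
    \end{equation}
    This is~\eqref{equ:system} with $\widetilde{T}$ in place of $T$. The
    equations~\eqref{equ:system} for $k < d$, together with $G_0 = 1$ and $T = \tau G_d$,
    have a unique solution in $\Q[[\tau, y-1]]$, by induction on the degree in $\tau$ and
    then on $k$. It thus suffices to show that $\tau F_d = \widetilde{T}$.

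    By~\eqref{equ:F}, $F_{k+1} = x F_k - (x/y - 1) g_{k+1}$. Hence $(x^d - F_d)/(x/y - 1)$
    is a polynomial in $x$ over $\Q(z)$. Let $U' := a ((1-z)/(1-b))^d$ be the image of $U$
    under the involution $a \mapsto z/a$. Since $U U' = \tau x^d$ and $x/y - 1 = U/(1-U)$,
    \begin{equation} \label{equ:symmetric}
        \frac{\tau x^d - \widetilde{T}}{x/y - 1}
        = (1 - U) \left(U' - 1 + \frac{1}{y}\right)
        = \left(\frac{1}{x} + U + U'\right) - 1 - \tau x^d.
    \end{equation}
    The function $1/x + U + U'$ is invariant under the involution. It is thus a rational
    function of $a + b$, hence of $x$, over $\Q(z)$. As a function of $a$, it has no pole at
    $0$, where the simple poles of $1/x$ and $U$ cancel. By symmetry it has none at
    $\infty$. Its only other possible poles are $a = 1$ and $a = z$, where $x = \infty$. So
    \eqref{equ:symmetric} is also a polynomial in $x$.

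    Consequently $\tau F_d - \widetilde{T} = (x/y - 1) P(x)$ for a polynomial $P$ over
    $\Q(z)$. The left-hand side has no pole at $a = z$, whereas $x$ has one and $y$ is a
    unit of $\mathcal{O}$. Hence $P = 0$.
\end{proof}

\subsection{Walks in the quadrant}
A \emph{step} is a $d$-pair $(u^\circ, v^\circ)$ together with two integers $j, \ell \geq 0$.
Its \emph{size} is $k := |u^\circ| + 1$ and its \emph{displacement} is
\begin{equation} \label{equ:displacement}
    \bigl((m-d)k - j, \; f_d(u^\circ) + j - \ell\bigr) \in \Z^2.
\end{equation}
With $t$ marking the size and $(x, y)$ the displacement, the generating series of steps is
\begin{equation} \label{equ:Phi}
    \Phi(t, x, y) = \frac{T(t x^{m-d}, y)}{(1 - y/x)(1 - 1/y)}.
\end{equation}

\begin{Proposition} \label{prop:walks}
    For any $n \geq 0$, $I_{m,d}(n)$ is the number of sequences of steps of total size $n$
    whose displacements form a walk in $\N^2$ from $(0, 0)$ to $(0, 0)$.
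\end{Proposition}
\begin{proof}
    By appending the letter $mn$, we identify the intervals of size $n$ with the pairs $u
    \Leq v$ of size $n + 1$ such that $u_{n+1} = v_{n+1} = mn$. Call a position $i$ a
    \emph{cut} if $v_i \geq d(i-1)$. Positions $1$ and $n + 1$ are cuts. If $i$ is a cut and
    $h < i$, then $v_i$ is at least $d(i-h)$ and avoids $[d(i-h), d(i-h) + v_h - 1]$, so
    this interval lies below $v_i$. Hence $K(v_1 \dots v_i) = [0, v_i - 1]$, and this set
    contains $K(u_1 \dots u_i)$. We attach to the cut $i$ the point
    \begin{equation}
        (X, Y) := \bigl(m(i-1) - v_i, \; v_i - \# K(u_1 \dots u_i)\bigr) \in \N^2.
    \end{equation}
    This point is $(0, 0)$ if and only if $u_i = v_i = m(i-1)$.

    Given the prefixes up to the cut $i$, we list the ways of extending them up to the next
    cut $i + k$. For $0 < h < k$, the letter $v_{i+h}$ is smaller than $d(i+h-1) \leq dh +
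    v_i$ and avoids $[dh, dh + v_i - 1]$ by~\eqref{equ:concatenation}. So $v_{i+h} < dh$,
    and the factors of $u$ and $v$ strictly between the two cuts form a $d$-pair $(u^\circ,
    v^\circ)$. Conversely, any $d$-pair can be placed there, and it creates no cut.

    Next, $v_{i+k}$ is at least $dk$ and avoids $[dk, dk + v_i - 1]$. So $v_{i+k} = v_i + dk
    + j$ with $j \geq 0$. Any such letter gives a cut and satisfies the gorge condition,
    because $D(v^\circ) \subseteq [0, dk - 1]$. The only constraint is the cliff condition,
    which reads $X' := X + (m-d)k - j \geq 0$.

    Finally, by~\eqref{equ:concatenation}, the set $D(u_1 \dots u_{i+k-1})$ lies below
    $v_{i+k}$ and has $(v_i - Y) + (dk - f_d(u^\circ))$ elements. The possible values of
    $u_{i+k}$ are thus $v_{i+k}$ and $Y + f_d(u^\circ) + j$ smaller letters. If $u_{i+k}$ is
    the $(\ell+1)$-st smallest of these values, the new ordinate is $Y' := Y + f_d(u^\circ)
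    + j - \ell$, and the only constraint is $Y' \geq 0$. The extensions therefore correspond
    to the steps leading from $(X, Y)$ to a point $(X', Y')$ of $\N^2$.
\end{proof}

For instance, let $m = 2$, $d = 1$, and $n = 3$. The walks whose steps have sizes $(3)$,
$(2, 1)$, $(1, 2)$, and $(1, 1, 1)$ number respectively $3$, $12$, $5$, and $42$. Their total
is $62$, the number of intervals of $\Ca_{\mathbf 2}(3)$.

\begin{Proposition} \label{prop:law}
    Let $t_0 := (\mu_m q_m^d)^{-1}$. There are $x_0 > y_0 > 1$ such that the series $\Phi$
    converges near $(t_0, x_0, y_0)$ and $\Phi(t_0, x_0, y_0) = 1$. Give to each step the
    probability obtained by evaluating its monomial at this point. Then the displacement has
    mean zero and a positive definite covariance matrix $\Sigma$, and $-\Sigma_{12} /
    \sqrt{\det \Sigma}$ equals the right-hand side of~\eqref{equ:theta}.
\end{Proposition}
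\begin{proof}
    Let $w := 1/(m+1)$. In~\eqref{equ:parametrization}, take real numbers $a = w + r + s$
    and $b = w + r - s$, with $r$ and $s$ small and $z = ab$. Set
    \begin{equation}
        t := \tau \, x^{d-m} = ab \, (1 - ab)^{d(m+2)} \bigl((1-a)(1-b)\bigr)^{m-d}.
    \end{equation}
    An index $0$ denotes the value at $r = s = 0$. For $t$, this agrees with the statement.
    We have $U_0 = w (1+w)^d \leq w/(1 - dw) \leq 1/2$, so that $x_0 > y_0 > 0$. Taylor
    expansion gives
    \begin{equation} \label{equ:taylor}
        -\log(t/t_0) = \frac{(m+1)^3}{m^2 (m+2)} \left(A r^2 + B s^2\right)
        + O\bigl(|r|^3 + |s|^3\bigr),
    \end{equation}
    where $A := m(m+d+2)$ and $B := (m+2)(m-d)$. To first order, $\log(x/x_0) = x_1 r$ and
    $\log(U/U_0) = m x_1 r/2 - (m+1)(m-d)s/m$. Hence $\log(y/y_0) = y_1 r + y_2 s$ to first
    order, where
    \begin{equation}
        x_1 = \frac{2(m+1)(m+d+2)}{m(m+2)},
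        \quad
        y_1 = x_1 \frac{2 - (m+2) U_0}{2 (1 - U_0)},
        \quad
        y_2 = \frac{(m+1)(m-d) U_0}{m (1 - U_0)}.
    \end{equation}

    \emph{Convergence.} As series in $\tau$, both $z$ and $1/(1-z)$ have nonnegative
    coefficients. They converge near $\tau_0$, to the expected values, because $z_0 = w^2 <
    1/(d+1)^2$. Equation~\eqref{equ:y_R} has the form $R = y + \sum_i c_i(\tau) R^i$, where
    the $c_i$ have nonnegative coefficients and no constant term. It defines $R$ as a series
    in $(\tau, y)$ with nonnegative coefficients. By monotone iteration, at a positive point
    where the equation has a positive root, this series converges to the least one.

    For fixed $z$, the right-hand side of~\eqref{equ:y_R} is a concave function of $R > 0$.
    At $z_0$, its derivative at $R_0$ is positive: indeed $y_2 > 0$, while varying $s$
    increases $R$ and leaves $z$ unchanged to first order. So for small $r$ and $s$, the
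    number $(1-a)^{-1}(1-z)^{-d}$ is the least positive root. We also get $y_0 > 1$, since
    the function takes the value $1$ at $(1-z_0)^{-d} < R_0$.

    The polynomial $y - 1$ in $R$ vanishes at $R = (1-z)^{-d}$, and $a = (R -
    (1-z)^{-d})/R$. Hence, by Proposition~\ref{prop:T},
    \begin{equation}
        y \, T = z \, \frac{y-1}{a} \, (1-z)^{d(d+1)} R^d
    \end{equation}
    is a polynomial in $R$, $z$, and $1/(1-z)$. So $T$ converges near $(\tau_0, y_0)$, and
    Proposition~\ref{prop:T} holds there numerically. By~\eqref{equ:Phi}, $\Phi$ converges
    near $(t_0, x_0, y_0)$, and $\Phi(t, x, y) = 1$ for all small $r$ and $s$.

    \emph{Moments.} Let $\xi$ and $L$ be the displacement and the size of a random step.
    Since $x_1 y_2 \ne 0$, the pair $\eta := (\log(x/x_0), \log(y/y_0))$ is a system of local
    coordinates. With $\Lambda(\eta) := -\log(t/t_0)$, the identity $\Phi = 1$ reads $\E
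    \exp(\eta \cdot \xi - L \Lambda(\eta)) = 1$. By~\eqref{equ:taylor}, the gradient of
    $\Lambda$ vanishes at $0$. Differentiating once and twice gives $\E \xi = 0$ and $\Sigma
    = \E[L] \operatorname{Hess} \Lambda(0)$. The quadratic form of $\Sigma$ is thus a
    positive multiple of
    \begin{equation}
        A \, \frac{\eta_1^2}{x_1^2} + B \, \frac{(\eta_2 - y_1 \eta_1 / x_1)^2}{y_2^2}.
    \end{equation}
    It is positive definite, and $-\Sigma_{12} / \sqrt{\det \Sigma} = (y_1/y_2) \sqrt{B/A}$.
    This is~\eqref{equ:theta}, because
    \begin{equation}
        \frac{y_1}{y_2} = \frac{m+d+2}{m-d} \left(\frac{2}{(m+2) U_0} - 1\right)
        \quad \text{and} \quad
        (m+2) U_0 = \left(\frac{m+2}{m+1}\right)^{d+1}.
    \end{equation}
\end{proof}

\subsection{A local limit theorem}
Our walks are counted by their total size and not by their number of steps, so the local
limit theorem of Denisov and Wachtel~\cite{DW15} does not apply as it stands. Following their
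method, we deduce the version that we need from their integral theorems.

Let $(\xi, L)$ be a random element of $\Z^2 \times (\N \setminus \{0\})$, and let $(S_N,
L_N)$ be the sum of $N$ independent copies of it. Let $\Quad$ be the closed positive quadrant
of the plane. We assume that
\begin{enumerate}
    \item[(H1)] $(\xi, L)$ has finite exponential moments near $0$, and $\xi$ has mean zero
    and a positive definite covariance matrix $\Sigma$;
    \item[(H2)] the support of $(\xi, L)$ generates the group $\Z^3$;
    \item[(H3)] each of the walks $(S_N)$ and $(-S_N)$ has a positive probability of reaching
    the interior of $\Quad$ before leaving $\Quad$.
\end{enumerate}
Define $\theta \in (0, \pi)$ by $\cot \theta = -\Sigma_{12} / \sqrt{\det \Sigma}$. Let
$\mathcal{E}_M$ be the event that $S_0, \dots, S_M$ are in $\Quad$. We apply
\cite[Theorem 1, Example 2, and Theorem 3]{DW15} to the walk started at $(1/2, 1/2)$ in the
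open quadrant. This gives two facts, which also hold for $(-S_N)$.
\begin{enumerate}
    \item[(DW1)] The probability of $\mathcal{E}_M$ is asymptotic to a constant times
    $M^{-\pi/(2\theta)}$. The constant is positive by (H3).
    \item[(DW2)] Conditionally on $\mathcal{E}_M$, the vector $S_M / \sqrt{M}$ converges in
    law, and the limit law has a density on $\Quad$.
\end{enumerate}

\begin{Lemma} \label{lem:local}
    Let $p(n)$ be the probability that, for some $N$, we have $L_N = n$, $S_N = 0$, and
    $S_0, \dots, S_N \in \Quad$. Under (H1), (H2), and (H3), there is $\kappa > 0$ such that
    $p(n) \sim \kappa \, n^{-1-\pi/\theta}$.
\end{Lemma}
\begin{proof}
    Let $\lambda := \E L$, and let $\mathbf{B}$ be a Brownian motion with covariance matrix
    $\Sigma / \lambda$. Let $\varphi_s$ be the density of $\mathbf{B}_s - \mathbf{B}_0$ for
    $s > 0$, and $\varphi_s := 0$ for $s \leq 0$. Let $\varphi^\Quad_s$ be the transition
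    density of $\mathbf{B}$ killed on leaving $\Quad$. It is positive between interior
    points.

    \emph{The free walk.} For $\ell \in \Z$ and $c \in \Z^2$, let $\Gamma(\ell, c)$ be the
    probability that $(S_N, L_N) = (c, \ell)$ for some $N$. Such an $N$ is unique. For $\eta
    \in \mathbb{R}^2 / 2\pi\Z^2$, the Fourier transform $\widehat{\Gamma}_\ell(\eta) :=
    \sum_c \Gamma(\ell, c) e^{i \eta \cdot c}$ is thus the coefficient of $\zeta^\ell$ in
    $1/(1 - \E[\zeta^L e^{i \eta \cdot \xi}])$. By (H2), for $|\zeta| \leq 1$ the denominator
    vanishes only at $(\zeta, \eta) = (1, 0)$. This zero is simple in $\zeta$, and by (H1)
    the denominator is analytic in a larger disk. The implicit function theorem and the
    residue theorem give, for $\eta$ near $0$ and some $\varepsilon > 0$,
    \begin{equation}
        \widehat{\Gamma}_\ell(\eta) = C(\eta) \, \zeta(\eta)^{-\ell}
        + O(e^{-\varepsilon \ell}),
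        \qquad
        \log \zeta(\eta) = \frac{\eta \cdot \Sigma \eta}{2\lambda} + O(|\eta|^3),
    \end{equation}
    where $C$ and $\zeta$ are analytic and $C(0) = 1/\lambda$. Elsewhere,
    $\widehat{\Gamma}_\ell(\eta) = O(e^{-\varepsilon \ell})$. These error terms are
    integrals over circles of radius greater than $1$, so their derivatives in $\eta$ obey
    the same bounds. Near $0$, the derivatives of order four of $\widehat{\Gamma}_\ell$ are
    therefore $O((\ell^2 + \ell^4 |\eta|^4) e^{-\varepsilon \ell |\eta|^2})$, after reducing
    $\varepsilon$. Fourier inversion gives, uniformly in $c$ and for $\ell \geq 1$,
    \begin{equation} \label{equ:free}
        \Gamma(\ell, c) = \lambda^{-1} \varphi_\ell(c) + o(1/\ell),
        \qquad
        |c|^4 \, \Gamma(\ell, c) = O(\ell).
    \end{equation}
    It follows that for any $\varepsilon > 0$,
    \begin{equation} \label{equ:uniform}
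        n \, \Gamma(\ell, c) - \lambda^{-1} \varphi_{\ell/n}(c / \sqrt{n})
        \longrightarrow 0
    \end{equation}
    uniformly over the $(\ell, c)$ such that $\ell \geq \varepsilon n$ or $|c| \geq
    \varepsilon \sqrt{n}$. Indeed, for any $\varepsilon' \in (0, \varepsilon)$, the first
    estimate of~\eqref{equ:free} covers $\ell \geq \varepsilon' n$. If $\ell < \varepsilon'
    n$ and $|c| \geq \varepsilon \sqrt{n}$, both terms of~\eqref{equ:uniform} are
    $O(\varepsilon' / \varepsilon^4)$.

    \emph{The killed walk between interior points.} Let $\Gamma^\Quad(\ell, c, c')$ be the
    probability that, for some $N$, we have $L_N = \ell$, $c + S_N = c'$, and $c + S_0,
    \dots, c + S_N \in \Quad$. Assume that $\ell/n \to s > 0$, and that $c/\sqrt{n}$ and
    $c'/\sqrt{n}$ tend to interior points $\gamma$ and $\gamma'$ of $\Quad$. If $J$ is the
    time at which $(c + S_N)$ leaves $\Quad$, the strong Markov property gives
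    \begin{equation}
        \Gamma^\Quad(\ell, c, c') = \Gamma(\ell, c' - c)
        - \E \, \Gamma(\ell - L_J, c' - c - S_J).
    \end{equation}
    By Donsker's theorem and the law of large numbers, $(L_J/n, (c + S_J)/\sqrt{n})$
    converges in law to $(H, \mathbf{B}_H)$, where $H$ is the exit time of $\mathbf{B}$
    started at $\gamma$. Since $c + S_J \notin \Quad$, we have $|c' - c - S_J| \geq
    \varepsilon \sqrt{n}$ for some $\varepsilon > 0$ and all large $n$.
    So~\eqref{equ:uniform} applies to both terms. Moreover, $\varphi$ is bounded and jointly
    continuous when its space variable stays away from $0$. Hence
    \begin{equation} \label{equ:killed}
        \lambda n \, \Gamma^\Quad(\ell, c, c') \longrightarrow
        \varphi_s(\gamma' - \gamma) - \E \, \varphi_{s-H}(\gamma' - \mathbf{B}_H)
        = \varphi^\Quad_s(\gamma, \gamma') > 0.
    \end{equation}

    \emph{The two ends.} Let $M := \lfloor n/(3\lambda) \rfloor$. A walk of size $n$ with
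    fewer than $2M$ steps forces $L_{2M} > n$, which has exponentially small probability. We
    cut any other walk into its first $M$ steps, its last $M$ steps read backward, and the
    rest. Let $(S'_N, L'_N)$ be an independent copy of the walk, and let $\mathcal{E}'_M$ be
    the event that $-S'_0, \dots, -S'_M$ are in $\Quad$. Up to an exponentially small error,
    \begin{equation}
        p(n) = \E \left[ \mathbf{1}_{\mathcal{E}_M \cap \mathcal{E}'_M} \,
        \Gamma^\Quad(n - L_M - L'_M, S_M, -S'_M) \right].
    \end{equation}
    By (DW1), the probability of $\mathcal{E}_M \cap \mathcal{E}'_M$ is asymptotic to a
    positive constant times $n^{-\pi/\theta}$. Condition on this event. Deviations of order
    $n$ of $L_M + L'_M$ from its mean still have exponentially small probability. So $(n -
    L_M - L'_M)/n$ tends to $1/3$ in probability, and since $\Gamma^\Quad \leq 1$ we can
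    discard the event that it is below $1/4$. On the complement, $n \Gamma^\Quad \leq n
    \Gamma$ is bounded by~\eqref{equ:free}. By (DW2), the pair $(S_M, -S'_M)/\sqrt{n}$
    converges in law to a pair of interior points of $\Quad$. Skorokhod's representation
    theorem, \eqref{equ:killed}, and bounded convergence show that the conditional
    expectation of $n \Gamma^\Quad$ has a positive finite limit.
\end{proof}

\subsection{Proof of the main theorem} \label{subsec:proof}
The last part of the argument follows Bostan, Raschel, and Salvy~\cite{BRS14}. This strategy
was applied to the intervals of another family of lattices on Dyck paths in~\cite{BBKN24}.

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
    For $d = m$, the asymptotics follows from~\eqref{equ:known} and Stirling's formula. Let
    $d < m$, and consider the law of Proposition~\ref{prop:law}. It satisfies (H1). The steps
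    built on the empty pair have size $1$ and displacements $(m - d - j, d + j - \ell)$ for
    all $j, \ell \geq 0$, which gives (H2). The displacements $(m-d, d)$ and $(m-d-1, d+1)$
    lead into the interior of $\Quad$, and some displacements have two negative coordinates,
    which gives (H3). Each sequence of steps of total size $n$ and total displacement zero
    has probability $t_0^n$. By Proposition~\ref{prop:walks}, we get $I_{m,d}(n) = t_0^{-n}
    p(n)$, and Lemma~\ref{lem:local} gives the asymptotics.

    For $d \in \{0, m\}$, the series is D-finite by~\eqref{equ:known}. Let $0 < d < m$. By
    \cite[Theorem 3]{BRS14}, the generating series of an integer sequence asymptotic to
    $\kappa \rho^n n^{-\alpha}$, with $\kappa > 0$ and $\alpha$ irrational, is not D-finite.
    It thus suffices to show that $\theta/\pi$ is irrational. With $h := m + 2$ and $N :=
    2(h-1)^{d+1} - h^{d+1}$, we have
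    \begin{equation}
        \cot^2 \theta = \frac{N^2 (h + d)}{h^{2d+1} \, m (m-d)}.
    \end{equation}
    Here $N \ne 0$, since $2$ is not the $(d+1)$-st power of a rational number. Suppose that
    $\theta/\pi$ is rational. Then $2 \cos 2\theta$ is a rational algebraic integer, so
    $\cot^2 \theta \in \{1/3, 1, 3\}$. Hence $h^{2d+1}$ divides $3 N^2 (h+d)$. No odd prime
    divides both $h$ and $N$, and $N \equiv 2 \pmod 4$ when $h$ is even. So $h^{2d+1}$
    divides $12(h+d)$. But $h \geq d + 3 \geq 4$, so that $12(h+d) \leq 24h - 36 < h^3 \leq
    h^{2d+1}$. This is a contradiction.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{BBKN24}
J.-L. Baril, M. Bousquet-M\'elou, S. Kirgizov, and M. Naima.
The ascent lattice on Dyck paths. arXiv:2409.15982, 2024.

\bibitem{BPR12}
F. Bergeron and L.-F. Pr\'eville-Ratelle.
Higher trivariate diagonal harmonics via generalized Tamari posets.
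\emph{J. Comb.}, 3, 2012.

\bibitem{BB09}
O. Bernardi and N. Bonichon.
Intervals in Catalan lattices and realizers of triangulations.
\emph{J. Combin. Theory Ser. A}, 116, 2009.

\bibitem{BB05}
A. Bj\"orner and F. Brenti.
\emph{Combinatorics of Coxeter Groups}. Springer, 2005.

\bibitem{BRS14}
A. Bostan, K. Raschel, and B. Salvy.
Non-D-finite excursions in the quarter plane.
\emph{J. Combin. Theory Ser. A}, 121, 2014.

\bibitem{BC23}
M. Bousquet-M\'elou and F. Chapoton.
Intervals in the greedy Tamari posets. arXiv:2303.18077, 2023.

\bibitem{BFP11}
M. Bousquet-M\'elou, \'E. Fusy, and L.-F. Pr\'eville-Ratelle.
The number of intervals in the $m$-Tamari lattices.
\emph{Electron. J. Combin.}, 18(2), 2011.

\bibitem{CC23}
C. Ceballos and C. Chenevi\`ere.
On linear intervals in the alt $\nu$-Tamari lattices. arXiv:2305.02250, 2023.

\bibitem{Cha06}
F. Chapoton.
Sur le nombre d'intervalles dans les treillis de Tamari.
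\emph{S\'em. Lothar. Combin.}, 55, 2006.

\bibitem{Che22}
C. Chenevi\`ere.
Linear intervals in the Tamari and the Dyck lattices and in the alt-Tamari posets.
arXiv:2209.00418, 2022.

\bibitem{CNW73}
J. Chover, P. Ney, and S. Wainger.
Functions of probability measures. \emph{J. Analyse Math.}, 26, 1973.

\bibitem{CG20}
C. Combe and S. Giraudo.
Three interacting families of Fuss-Catalan posets.
\emph{S\'em. Lothar. Combin.}, 84B, Article 22, 2020.
Statements are numbered as in arXiv:2002.09932.

\bibitem{CG22}
C. Combe and S. Giraudo.
Three Fuss-Catalan posets in interaction and their associative algebras.
\emph{Comb. Theory}, 2(1), 2022.

\bibitem{DW15}
D. Denisov and V. Wachtel.
Random walks in cones. \emph{Ann. Probab.}, 43(3):992--1044, 2015.

\bibitem{Fel71}
W. Feller.
\emph{An Introduction to Probability Theory and Its Applications}, volume II.
Wiley, second edition, 1971.

\bibitem{La26}
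H. La.
On some posets and lattices with the same height. arXiv:2606.17274, 2026.

\bibitem{MN05}
A. de Mier and M. Noy.
A solution to the tennis ball problem. \emph{Theoret. Comput. Sci.}, 346, 2005.

\bibitem{Sta99}
R. P. Stanley.
\emph{Enumerative Combinatorics}, volume 2. Cambridge University Press, 1999.

\end{thebibliography}
\end{footnotesize}

\end{document}
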